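# Hypercontractive convolution operators on arbitrary compact quantum groups, and their free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Wang characterized the states on a finite quantum group whose convolution operator is a contraction from $L_p$ to $L_2$ for some $p<2$. We characterize these states on every compact quantum group, including those not of Kac type. The key step is a noncommutative version of Miclo's spectral gap theorem, with an optimal multiplicity bound. It holds for 2-positive maps and fails for positive maps. We also prove that $L_{3/2}\to L_2$ contractivity of tracial Markov maps passes without loss to arbitrary free products. For other exponents, we bound the loss independently of the algebras and their number.

## 1. Introduction

Let $M$ be a von Neumann algebra with a faithful normal state $\phi$, whose density in Haagerup's $L_1(M)$ is $D$. For $x\in M$ put
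$$\|x\|_p=\|D^{1/2p}xD^{1/2p}\|_{L_p(M)},\qquad Ex=\phi(x)1 .$$
When $\phi$ is a trace, these are the usual $L_p$-norms. A *Markov map* is a normal, unital, completely positive, $\phi$-preserving map. We write $T^*$ for the adjoint on $L_2$.

A unital map $T$ is *hyperbounded* if $\|T\|_{p\to2}<\infty$ for some $1<p<2$. It is *hypercontractive* if $\|T\|_{p\to2}=1$ for some $1<p<2$.

### Known results

**Finite quantum groups.** Let $\varphi$ be a state on a finite quantum group with antipode $S$. Extending Ritter [Ri], Wang [W, Theorem 4.4] proved that the following are equivalent:

- convolution by $\varphi$ is hypercontractive;
- $\|\hat\varphi(\alpha)\|<1$ for every nontrivial irreducible $\alpha$;
- $(\varphi\circ S)\star\varphi$ is non-degenerate.

This fails on the circle [W, Remark 4.7], for an operator that is not even hyperbounded. We show that failure of hyperboundedness is the only additional obstruction. The difficulty is that hyperbounded operators need not be compact, so the numbers $\|\hat\varphi(\alpha)\|<1$ could a priori accumulate at $1$.

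**Commutative algebras.** Hare [H] characterized hyperbounded measures on compact abelian groups using $\Lambda(q)$ sets. Graham, Hare and Ritter [GHR] showed that such probability measures satisfy $\limsup|\hat\mu|<1$.

Miclo [M] proved that hyperbounded, ergodic, self-adjoint Markov operators on probability spaces have a spectral gap, solving a problem of Simon and Høegh-Krohn. F.-Y. Wang [FW] obtained a necessary and sufficient condition, and Glück [Gl] extended Miclo's theorem using ultrapowers. I know of no previous noncommutative version. The recent results [WW, GW] concern finite dimensions or assume a gap.

**Free products.** Wang [W, Theorem 1.9] treated finitely many finite-dimensional algebras, with an exponent depending on the algebras and their number. Sharp results are known for particular semigroups [JPPPR, RX2], and Xie and Zhang [XZ] recently settled the Poisson semigroup on free groups (see also [Y]). For tensor products, Dong, Gao, Ou, Yao and Zhou [DGOYZ] proved exact tensorization at integer exponents for a special class of semigroups.

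### New results

Let $\mathbb G$ be a compact quantum group with Haar state $h$ and unitary antipode $R$. For $\alpha\in\mathrm{Irr}(\mathbb G)$, let $u^\alpha$ be a unitary representative and $Q_\alpha$ its Woronowicz matrix, normalized as in [W]. For a state $\varphi$ on the universal C\*-algebra of $\mathbb G$, put
$$\varphi\star x=(\iota\otimes\varphi)\Delta(x),\qquad x\star\varphi=(\varphi\otimes\iota)\Delta(x),\qquad \psi=(\varphi\circ R)\star\varphi,$$
$$A_\alpha(\varphi)=Q_\alpha^{1/4}\,[\varphi(u^\alpha_{ij})]_{i,j}\,Q_\alpha^{-1/4}.$$
In the Kac case, $R=S$ and $A_\alpha(\varphi)=\hat\varphi(\alpha)^*$.

Let $V_\varepsilon\subset\mathrm{Pol}(\mathbb G)$ be the span of the eigenvectors of $x\mapsto\psi\star x$ with eigenvalue at least $\varepsilon$. The analogue of Hare's condition is
$$\exists\, C,a>0:\qquad \|x\|_4\le C\varepsilon^{-a}\|x\|_2\quad(0<\varepsilon\le1,\ x\in V_\varepsilon).\tag{$\Lambda$}$$

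**Theorem A.** *For every $\mathbb G$ and $\varphi$, condition $(\Lambda)$ holds if and only if $x\mapsto\varphi\star x$ is hyperbounded. Moreover, the following are equivalent.*

1. *The map $x\mapsto\varphi\star x$ is hypercontractive.*
2. *The map $x\mapsto x\star\varphi$ is hypercontractive.*
3. *$(\Lambda)$ holds and $\sup_{\alpha\ne1}\|A_\alpha(\varphi)\|<1$.*
4. *$(\Lambda)$ holds and $\|A_\alpha(\varphi)\|<1$ for each $\alpha\neq1$.*
5. *$(\Lambda)$ holds and $\psi^{\star n}\to h$ pointwise.*
6. *$(\Lambda)$ holds and for each nonzero $x\in\mathrm{Pol}(\mathbb G)$ there is $n\geq1$ with $\psi^{\star n}(x^*x)>0$.*

*If the only finite-dimensional left coideal von Neumann subalgebra of $L_\infty(\mathbb G)$ is $\mathbb C1$, then $(\Lambda)$ alone implies (1)–(6).*

For finite $\mathbb G$, condition $(\Lambda)$ is automatic and we recover Wang's theorem. The last assertion applies, for example, to duals of all torsion-free discrete groups.

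Theorem A rests on the following general result.

**Theorem B.** *Let $T:M\to M$ be normal, unital, 2-positive and $\phi$-preserving.*

*(i) Suppose that $0<\theta<1$, $\kappa\ge1$ and*
$$\|Tx\|_2\le(1-\theta)\|x\|_2+\theta\kappa\,\phi(x)\qquad(x\in M_+).\tag{1.1}$$
*Then there is $\delta>0$, depending only on $\theta$ and $\kappa$, such that*
$$\operatorname{rank}\mathbf 1_{[1-\delta,1]}(T^*T)\le\lfloor\kappa^2\rfloor^2 .$$
*Conversely, if $T$ has essential norm less than $1$ on $L_2$, then (1.1) holds for some $\theta,\kappa$.*

*(ii) If $\|T\|_{p\to2}\le K$ with $1<p<2$, then this rank is at most $\lfloor K^{2p/(2-p)}\rfloor^2$ for some $\delta=\delta(p,K)>0$.*

*(iii) If $T$ is hyperbounded, then*
$$T\text{ is hypercontractive}\iff\ker(1-T^*T)=\mathbb C1\iff\|T-E\|_{2\to2}<1 .$$

Section 6 shows that the rank bound is attained and that 2-positivity cannot be weakened to positivity.

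**Theorem C.** *Let $(M_i,\tau_i)_{i\in I}$ be any family of von Neumann algebras with faithful normal tracial states. Let $T_i$ be Markov maps on them, with free product $T$.*

*(i) If $\|T_i\|_{2\to3}=1$ for all $i$, then $\|T\|_{2\to3}=1$. The same holds for the norm $\|\cdot\|_{3/2\to2}$.*

*(ii) If $1<p<2$ and $\|T_i\|_{p\to2}=1$ for all $i$, then $\|T\|_{(p+4)/3\to2}=1$.*

A free product of convolution operators is convolution by the conditionally free product state [W, Section 4]. Thus Theorem C extends [W, Corollary 4.8] to arbitrary families of compact quantum groups of Kac type, given a common exponent $p$. It also shows that free products increase logarithmic Sobolev constants by less than 4% (Corollary 5).

## 2. Tools

We use the following published results.

**(F1)** The norms $\|\cdot\|_p$ increase with $p$ and define an isometric complex interpolation scale. The spaces $L_p$ and $L_{p'}$ are dual under the $L_2$ inner product [K]. For $x\ge0$, $\|x\|_1=\phi(x)$.

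**(F2)** A unital, positive, $\phi$-preserving map is a contraction on every $L_p$ and preserves the positive cone [HJX, Theorem 5.1]. The cone $L_2(M)_+$ is self-dual and is the closure of $D^{1/4}M_+D^{1/4}$.

**(F3)** For $1<p\le2$, we have $\|x\|_p^2\ge|\phi(x)|^2+(p-1)\|x-Ex\|_p^2$ [RX2, Theorem 1]. This does not require a trace.

**(F4)** For a von Neumann algebra $N$, an ultrapower of $L_2(N)$ is unitarily identified with $L_2(\mathcal M)$ for some von Neumann algebra $\mathcal M$. The identification respects adjoints, positivity and the product $L_2\times L_2\to L_1$ [Ra]. In particular, $|(\eta_n)_\omega|=(|\eta_n|)_\omega$.

**(F5)** In the tracial case, a 2-positive map satisfies $\|Tx\|_q^2\le\|T|x|\|_q\,\|T|x^*|\|_q$ [RX2, Remark 9].

**(F6)** The free product of Markov maps, acting letter by letter on reduced words, is a Markov map [BD].

**Lemma 1.** *Let $T$ and $T^*$ be Markov maps with $\|T\|_{p\to2}=K<\infty$, where $1<p<2$. Then $P=T^*T$ satisfies*
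$$\|P^k\|_{2\to2(p-1)^{-k}}\le K^{2k}\qquad(k\geq1),$$
*and $T^*$ is hyperbounded.*

*Proof.* By duality, $\|T^*\|_{2\to p'}=K\geq1$, so $\|P\|_{p\to p'}\le K^2$. Interpolating with $\|P\|_{\infty\to\infty}=1$ gives $\|P\|_{r\to r/(p-1)}\le K^2$ for $r\ge p$. Iteration proves the first claim. For the second, interpolate $T^*:L_2\to L_{p'}$ with $T^*:L_1\to L_1$. $\square$

## 3. Proof of Theorem B

In this section, adjoints, moduli and supports of vectors are taken in Haagerup's $L_2$. Recall that two positive vectors are orthogonal exactly when their supports are orthogonal.

**Lemma 2.** *Let $F\subset L_2(\mathcal M)$ be a closed complex subspace such that $\eta^*,|\eta|\in F$ for every $\eta\in F$. If every orthonormal family of positive vectors in $F$ has at most $n$ members, then $\dim F\le n^2$.*

*Proof.* Assume $F\ne0$. If $\eta\in F$ is self-adjoint, then $\eta_\pm=(|\eta|\pm\eta)/2\in F$. Hence $F$ is spanned by its positive part $F_+$.

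*Step 1. If $\xi\in F_+$ has support $1-q$, then $qFq\subset F$.*

Let $\eta\in F_+$ and $t>0$. The vector $\zeta_t=(\eta-t\xi)_+\in F_+$ is the point of $L_2(\mathcal M)_+$ nearest to $\eta-t\xi$. It therefore minimizes $\|\zeta-\eta\|^2+2t\langle\zeta,\xi\rangle$ over that cone. Comparison with $\zeta=q\eta q$ gives
$$\|\zeta_t-\eta\|^2+2t\langle\zeta_t,\xi\rangle\le\|q\eta q-\eta\|^2 .$$
Both terms on the left are nonnegative. So $(\zeta_t)$ has a weak cluster point $\zeta\in F_+$ as $t\to\infty$, and
$$\langle\zeta,\xi\rangle=0,\qquad\|\zeta-\eta\|\le\|q\eta q-\eta\| .$$
The first relation gives $\zeta\in qL_2(\mathcal M)q$. The unique point of that subspace nearest to $\eta$ is $q\eta q$. Hence $q\eta q=\zeta\in F$.

*Step 2. Decomposition into corners.*

Choose an orthonormal family $\xi_1,\dots,\xi_m$ in $F_+$ of maximal cardinality, so $m\le n$. Let $e_1,\dots,e_m$ be the supports and put $e=\sum e_i$.

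For $\eta\in F_+$, Step 1 shows that $(1-e)\eta(1-e)\in F_+$. This vector is orthogonal to every $\xi_i$, so it vanishes by maximality. Positivity gives $\eta=e\eta e$, and by linearity this holds throughout $F$.

Applying Step 1 to $\xi=\sum_{i\notin J}\xi_i$ now gives
$$e_JFe_J\subset F,\qquad e_J=\sum_{i\in J}e_i,\quad J\subset\{1,\dots,m\}.\tag{3.1}$$
Since $F\subset\sum_{i,j}e_iFe_j$, it suffices to show that each $e_iFe_j$ has dimension at most one.

*Step 3. We have $e_iFe_i=\mathbb C\xi_i$.*

Otherwise this subspace of $F$ contains a nonzero self-adjoint $\eta\perp\xi_i$. Its support lies under $e_i$, so neither $\eta$ nor $-\eta$ is positive. Replacing $\xi_i$ by the normalizations of $\eta_+$ and $\eta_-$ contradicts maximality.

*Step 4. We have $\dim e_iFe_j\le1$ for $i\neq j$.*

Let $\eta\in F$, $v=e_i\eta e_j$ and $v'=e_j\eta e_i$. By (3.1), $v+v'\in F$. Hence $|v|+|v'|=|v+v'|\in F$. Compressing by $e_j$ and using Step 3 gives $|v|=\|v\|\xi_j$. The same argument for $\eta^*$ gives $|v^*|=\|v\|\xi_i$.

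By polarization, $v^*w=\langle v,w\rangle\xi_j^2$ for all $v,w\in e_iFe_j$, with the inner product linear in the second variable. If $v,w$ were orthonormal, we would obtain $\xi_i^4=vv^*ww^*=0$, which is impossible. $\square$

**Proof of (i).** The use of ultraproducts follows Glück [Gl]. Bounding from below the overlap of a positive eigenvector with the constants goes back to Gross [G1].

For $\eta\in L_2(M)$, the matrix $\begin{pmatrix}|\eta^*|&\eta\\ \eta^*&|\eta|\end{pmatrix}$ is positive. By 2-positivity and (F2) for $\mathbb M_2(M)$, both matrices
$$\begin{pmatrix}T|\eta^*|&\pm T\eta\\ \pm(T\eta)^*&T|\eta|\end{pmatrix}$$
are positive. Their inner product is nonnegative, which says that
$$2\|T\eta\|^2\le\|T|\eta|\|^2+\|T|\eta^*|\|^2.\tag{3.2}$$

Put $n=\lfloor\kappa^2\rfloor$ and suppose that no $\delta$ works. Then there are triples $(M_k,\phi_k,T_k)$ satisfying the hypotheses, and orthonormal vectors $\eta_k^1,\dots,\eta_k^{n^2+1}\in L_2(M_k)$ with $\|T_k\eta_k^l\|^2\ge1-1/k$.

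Take a free ultrafilter $\omega$ and set
$$H=\prod_\omega L_2(M_k),\qquad\mathbf T=(T_k)_\omega,\qquad\Omega=(D_k^{1/2})_\omega .$$
By (F4) for $N=\bigoplus_kM_k$, the space $H$ is a closed subspace of some $L_2(\mathcal M)$, with adjoints and moduli computed coordinatewise. Since $\mathbf T$ is a contraction,
$$F=\{\eta\in H:\|\mathbf T\eta\|=\|\eta\|\}=\ker(1-\mathbf T^*\mathbf T)$$
is a closed subspace. By construction, $\dim F\geq n^2+1$.

The space $F$ is stable under adjoints because each $T_k$ preserves them. It is stable under moduli because (3.2) passes to $\mathbf T$, and $\eta$, $|\eta|$, $|\eta^*|$ have equal norms.

Every positive $\xi\in H$ has positive representatives. So (1.1) and (F2) give
$$\|\mathbf T\xi\|\le(1-\theta)\|\xi\|+\theta\kappa\langle\Omega,\xi\rangle .$$
Thus every positive unit vector in $F$ satisfies $\langle\Omega,\xi\rangle\ge1/\kappa$. Since $\|\Omega\|=1$, Bessel's inequality shows that an orthonormal family of such vectors has at most $n$ members. Lemma 2 gives $\dim F\le n^2$, a contradiction.

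For the converse, write $T=T_0+\sum_{l=1}^r\langle y_l,\cdot\,\rangle\zeta_l$ on $L_2$, with $\|T_0\|<1$. By density we may take $y_l\in M$. For $x\ge0$ we have $|\langle y_l,x\rangle|\le\|y_l\|_\infty\phi(x)$, and (1.1) follows.

**Proof of (ii).** Put $\theta=2/p-1$. For $x\geq0$, interpolation and the weighted arithmetic–geometric mean inequality give
$$\|Tx\|_2\le K\phi(x)^\theta\|x\|_2^{1-\theta}\le(1-\theta)\|x\|_2+\theta K^{1/\theta}\phi(x).$$
Apply (i) with $\kappa=K^{1/\theta}$.

**Proof of (iii).** On $L_2$, the map $E$ is the orthogonal projection onto $\mathbb C1$, and $TE=ET=E$.

If $T$ is hypercontractive, then (ii) with $K=1$ gives $\ker(1-T^*T)=\mathbb C1$.

By (ii), hyperboundedness makes $1$ an isolated point of the spectrum of $T^*T$. So if $\ker(1-T^*T)=\mathbb C1$, then $\|T-E\|_{2\to2}^2=\|T^*T-E\|_{2\to2}<1$.

Finally, suppose that $\lambda=\|T-E\|_{2\to2}<1$ and $\|T\|_{p\to2}\le K$. Then $\|T-E\|_{p\to2}\le K$, and interpolation gives
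$$\|T-E\|_{r\to2}\le\lambda^{1-s}K^s,\qquad\frac1r=\frac{1-s}2+\frac sp .$$
For small $s>0$, this bound is at most $\sqrt{r-1}$. As in [W, Theorem 1.6], (F3) now yields
$$\|Tx\|_2^2=|\phi(x)|^2+\|(T-E)(x-Ex)\|_2^2\le|\phi(x)|^2+(r-1)\|x-Ex\|_r^2\le\|x\|_r^2.\qquad\square$$

## 4. Proof of Theorem A

The map $T_\varphi x=\varphi\star x$ extends to a Markov map on $(L_\infty(\mathbb G),h)$; see [Da].

**The matrix of $T_\varphi$.** Choose bases with $Q_\alpha=\operatorname{diag}(q_i)$, and put $d_\alpha=\operatorname{Tr}Q_\alpha$. We use the standard orthogonality relations and the formulas for the modular group $\sigma$ and for $R$ [Wo]:
$$h((u^\alpha_{ij})^*u^\beta_{kl})=\frac{\delta_{\alpha\beta}\delta_{ik}\delta_{jl}}{q_id_\alpha},\qquad\sigma_t(u^\alpha_{ij})=(q_iq_j)^{\mathrm it}u^\alpha_{ij},\qquad R(u^\alpha_{ij})=(q_j/q_i)^{1/2}(u^\alpha_{ji})^* .$$
Our inner product is $\langle x,y\rangle=h(x^*\sigma_{-\mathrm i/2}(y))$. Hence the elements
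$$b^\alpha_{ij}=d_\alpha^{1/2}(q_i/q_j)^{1/4}u^\alpha_{ij}$$
form an orthonormal basis of $L_2$. Direct substitution gives
$$T_\varphi b^\alpha_{ij}=\sum_kA_\alpha(\varphi)_{kj}\,b^\alpha_{ik},\qquad A_\alpha(\varphi\circ R)=A_\alpha(\varphi)^*,\qquad A_\alpha(\varphi\star\varphi')=A_\alpha(\varphi)A_\alpha(\varphi').$$
In particular $T_\varphi^*=T_{\varphi\circ R}$, as observed in [CFK], and $P:=T_\varphi^*T_\varphi=T_\psi$.

**Condition $(\Lambda)$.** This step adapts Hare's argument [H]. Since $P$ is block diagonal, the closure of $V_\varepsilon$ is its spectral subspace for $[\varepsilon,1]$.

If $T_\varphi$ is hyperbounded, Lemma 1 shows that $P^k:L_2\to L_4$ is bounded for some $k$. Each $x\in V_\varepsilon$ equals $P^kx'$ with $\|x'\|_2\le\varepsilon^{-k}\|x\|_2$. This proves $(\Lambda)$.

Conversely, assume $(\Lambda)$. Choose $0<s<1$ with $as<1/2$, and put $1/q=(1-s)/2+s/4$. Let $\Pi_j$ be the spectral projection of $P$ for $(2^{-j-1},2^{-j}]$. Interpolation gives
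$$\|P^{1/2}\Pi_j\|_{2\to q}\le2^{-j/2}\big(C2^{a(j+1)}\big)^s .$$
This is summable over $j\geq0$, so $P^{1/2}:L_2\to L_q$ is bounded. Since $\|T_\varphi x\|_2=\|P^{1/2}x\|_2$, duality shows that $T_\varphi:L_{q'}\to L_2$ is bounded.

**(1)⇔(3)⇔(4).** The block form shows that
$$\|T_\varphi-E\|_{2\to2}=\sup_{\alpha\ne1}\|A_\alpha(\varphi)\|\leq1.$$
As the blocks are finite-dimensional, $\ker(1-P)=\mathbb C1$ exactly when $\|A_\alpha(\varphi)\|<1$ for every $\alpha\ne1$. Apply Theorem B(iii).

**(1)⇔(2).** The map $R$ is a positive, unital, $h$-preserving involution, so it is isometric on every $L_p$ by (F2). Also $x\star\varphi=RT_{\varphi\circ R}Rx$. Thus (2) for $\varphi$ is equivalent to (1) for $\varphi\circ R$. By Lemma 1 and the identity $T_{\varphi\circ R}=T_\varphi^*$, condition (3) holds for $\varphi$ if and only if it holds for $\varphi\circ R$.

**(4)⇒(5)⇒(6).** Under (4), we have $A_\alpha(\psi^{\star n})=(A_\alpha(\varphi)^*A_\alpha(\varphi))^n\to0$ for $\alpha\neq1$. This gives (5). Faithfulness of $h$ on $\mathrm{Pol}(\mathbb G)$ then gives (6).

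**(6)⇒(4).** Suppose $\|A_\alpha(\varphi)\|=1$ for some $\alpha\neq1$. Then $A_\alpha(\psi)$ has eigenvalue $1$, and so does the similar matrix $[\psi(u^\alpha_{ij})]$. Let $\zeta$ be a corresponding unit eigenvector of the latter, and put $v=\sum_{i,j}\bar\zeta_iu^\alpha_{ij}\zeta_j$.

Then $\|v\|\le1$, $h(v)=0$ and $\psi^{\star n}(v)=1$ for all $n$. The nonzero element $x=1-v$ therefore satisfies
$$\psi^{\star n}(x^*x)=\psi^{\star n}(v^*v)-1\le0\qquad(n\geq1),$$
contradicting (6).

**The last assertion.** The fixed points of $T_\psi$ in $L_\infty(\mathbb G)$ form a von Neumann algebra, because $T_\psi$ is unital, completely positive and preserves a faithful normal state. This algebra is a left coideal, since $\Delta T_\psi=(\iota\otimes T_\psi)\Delta$. Under $(\Lambda)$ it is finite-dimensional by Theorem B(ii), so by hypothesis it equals $\mathbb C1$. Thus no nontrivial block of $P$ has eigenvalue $1$, which gives (4). $\square$

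## 5. Proof of Theorem C

We express a third moment in the free product exactly through third moments of matrices over the factors. The matrices $Z_i$ below are of the kind used in free Khintchine inequalities [RX1]. Third moments and word cancellation are also central in [XZ]. The plan of proving an exact result at exponent $3$ and then interpolating appears, for tensor products, in [DGOYZ].

**Lemma 3.** *Let $c\ge0$ and $g(s)=(c^2+s)^{3/2}-c^3-\frac32cs$ for $s\geq0$. Then $g$ is nondecreasing. If $z_1,z_2\ge0$ are not both zero and $t_i=z_i/(z_1+z_2)$, then*
$$g(z_1^2+t_1^2z_2^2)+g(z_2^2+t_2^2z_1^2)\le g(z_1^2+z_2^2).$$

*Proof.* The function
$$\frac{g'(s)}{\sqrt s}=\frac{3\sqrt s}{2(\sqrt{c^2+s}+c)}$$
is nonnegative and nondecreasing. Integrating gives $g(\vartheta s)\le\vartheta^{3/2}g(s)$ for $0\le\vartheta\le1$. It therefore suffices to prove
$$t_1^3(1+t_2^2)^{3/2}+t_2^3(1+t_1^2)^{3/2}\le(t_1^2+t_2^2)^{3/2}.$$
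Put $m=t_1t_2\le1/4$. Using $t_1+t_2=1$ and $(1+s)^{3/2}\le1+\frac32s+\frac38s^2$, the left side is at most $1-3m+\frac32m^2+\frac38m^3$. The right side equals
$$(1-2m)^{3/2}=1-3m+\tfrac32m^2+\tfrac12m^3+\cdots,$$
where all remaining coefficients are positive. $\square$

**Proposition 4.** *Let $T_1,T_2$ be tracial Markov maps with $\|T_i\|_{2\to3}=1$. Let $x$ be self-adjoint in the algebraic free product, with $c=\tau(x)\ge0$. Then $y=(T_1*T_2)x$ satisfies $\tau(y^3)\le\|x\|_2^3$.*

*Proof.* Throughout, $\{i,j\}=\{1,2\}$.

*Step 1. Coordinates.*

The element $x$ involves only a finite-dimensional real space of centred self-adjoint elements of each $M_i$. Singular value decomposition gives an orthonormal basis $(f_a)$ of that space whose images under $T_i$ are orthogonal. Let $\mathcal A_i$ index the basis vectors with nonzero image, and call its elements *letters of colour $i$*. Write
$$T_if_a=\gamma_a^{-1/2}e_a\qquad(a\in\mathcal A_i),$$
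where the $e_a$ are centred, self-adjoint and orthonormal. Comparing second-order terms in $\tau((1+sT_if_a)^3)\le(1+s^2)^{3/2}$ gives
$$\gamma_a\ge2 .$$

For a word $w=a_1\cdots a_d$ with alternating colours, put $e_w=e_{a_1}\cdots e_{a_d}$ and $\gamma_w=\prod_k\gamma_{a_k}$. Let $\bar w$ be the reversed word. By freeness the $e_w$ are orthonormal, and
$$y=\sum_wy_we_w,\qquad y_\emptyset=c,\qquad y_{\bar w}=\overline{y_w},\qquad\sum_w\gamma_w|y_w|^2\le\|x\|_2^2 .$$
Set $y_w=0$ when $w$ is not alternating. All sums below have finitely many nonzero terms.

Let $\mathcal W_i$ be the set of alternating words ending in colour $i$. Define
$$m_i=\sum_{w\in\mathcal W_i}|y_w|^2,\qquad z_i=\Big(\sum_{u,v}\sum_{a\in\mathcal A_i}\gamma_a|y_{ua\bar v}|^2\Big)^{1/2}.$$
Then
$$2m_i\le z_i^2,\qquad c^2+z_1^2+z_2^2\le\|x\|_2^2.\tag{5.1}$$
The first inequality follows by keeping only $v=\emptyset$. For the second, a nonempty word $w=a_1\cdots a_d$ contributes $|y_w|^2\sum_k\gamma_{a_k}$ to $z_1^2+z_2^2$. Since each $\gamma_{a_k}\ge2$, their sum is at most their product.

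If $z_1=z_2=0$, then $y=c1$ and we are done. Otherwise put $t_i=z_i/(z_1+z_2)$.

*Step 2. The third moment.*

Define a matrix $Z_i$ over $M_i$, indexed by words, and a scalar $\beta$ by
$$(Z_i)_{uv}=\sum_{a\in\mathcal A_i}y_{ua\bar v}\,e_a,\qquad\beta=\sum_{u,v\ne\emptyset}y_{\bar u}\,y_{u\bar v}\,y_v .$$
Write $\operatorname{tr}=\operatorname{Tr}\otimes\tau$, with $\operatorname{Tr}$ unnormalized. We claim that
$$\tau(y^3)=c^3+3c(m_1+m_2)+3\beta+\operatorname{tr}Z_1^3+\operatorname{tr}Z_2^3.\tag{5.2}$$

The first two terms account for the triples of words in which at least one word is empty. Now let $w_1,w_2,w_3$ be nonempty alternating words. For letters of the same colour, write $e_ae_b=(e_ae_b)^\circ+\delta_{ab}1$, where $\circ$ denotes centring. Applying this repeatedly at the junction expresses $e_{w_1}e_{w_2}$ as the sum of the following terms:

- $e_u(e_ae_b)^\circ e_{\bar w}$, for each decomposition $w_1=ua\bar v$, $w_2=vb\bar w$ with $a,b$ of the same colour;
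- $e_{u\bar w}$, for each decomposition $w_1=u\bar v$, $w_2=v\bar w$ with $u\bar w$ alternating.

Multiply by $e_{w_3}$ and take the trace. By freeness, a term of the first kind contributes only if $w_3=wd\bar u$ with $d$ a letter of that same colour. Its contribution is then $\tau(e_ae_be_d)$. Summing with the coefficients $y_{w_1}y_{w_2}y_{w_3}$ gives $\operatorname{tr}Z_1^3+\operatorname{tr}Z_2^3$.

A term of the second kind contributes $1$ if $w_3=w\bar u$, and $0$ otherwise. In the contributing case, $u,v,w$ cannot all be nonempty, since their last letters would need three different colours. No two are empty, since $w_1,w_2,w_3$ are nonempty. So exactly one is empty, and each of the three choices contributes $\beta$. This proves (5.2).

*Step 3. Sharing $\beta$ between the factors.*

Let $C_i$ be the scalar matrix with entries
$$(C_i)_{\emptyset\emptyset}=c,\qquad(C_i)_{u\emptyset}=t_iy_u,\qquad(C_i)_{\emptyset u}=t_iy_{\bar u}\qquad(u\in\mathcal W_j),$$
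and all other entries zero. The matrix $Y_i=C_i+Z_i$ is self-adjoint. We have
$$\operatorname{tr}C_i^3=c^3+3ct_i^2m_j,\qquad\operatorname{tr}(C_i^2Z_i)=0 .$$
Also $\tau((Z_i^2)_{vu})=\sum_{s\in\mathcal W_i}y_{v\bar s}\,y_{s\bar u}$, and therefore
$$\operatorname{tr}(C_iZ_i^2)=cm_i+t_i\sum_{u\in\mathcal W_j,\ s\in\mathcal W_i}\big(y_{\bar u}y_{u\bar s}y_s+y_{\bar s}y_{s\bar u}y_u\big)=cm_i+t_i\beta .$$
Expanding $\operatorname{tr}Y_i^3$ and using $t_1+t_2=1$ turns (5.2) into
$$\tau(y^3)=\sum_{i=1}^2\big(\operatorname{tr}Y_i^3-3ct_i^2m_j\big)-c^3.\tag{5.3}$$

*Step 4. Applying the hypothesis.*

The entry $(Y_i)_{uv}$ is the image under $T_i$ of
$$X_{uv}=(C_i)_{uv}1+\sum_{a\in\mathcal A_i}\gamma_a^{1/2}y_{ua\bar v}f_a .$$
Hence $\|(Y_i)_{uv}\|_3\le\|X_{uv}\|_2$. Use Hölder's inequality, followed by the bound $|\operatorname{Tr}N^3|\le\|N\|_{\mathrm{HS}}^3$ for scalar matrices:
$$\operatorname{tr}Y_i^3\le\sum_{u,v,w}\|X_{uv}\|_2\|X_{vw}\|_2\|X_{wu}\|_2\le\Big(\sum_{u,v}\|X_{uv}\|_2^2\Big)^{3/2}=(c^2+z_i^2+2t_i^2m_j)^{3/2}.$$
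Insert this in (5.3). By (5.1) and Lemma 3,
$$\begin{aligned}\tau(y^3)&\le c^3+\tfrac32c(z_1^2+z_2^2)+\sum_ig(z_i^2+2t_i^2m_j)\\&\le c^3+\tfrac32c(z_1^2+z_2^2)+g(z_1^2+z_2^2)\\&=(c^2+z_1^2+z_2^2)^{3/2}\le\|x\|_2^3.\qquad\square\end{aligned}$$

**Proof of Theorem C(i).** For two factors, Proposition 4 gives $\|Tx\|_3\le\|x\|_2$ for positive $x$ in the algebraic free product, since then $Tx\geq0$. By Kaplansky's density theorem, such elements are $L_3$-dense among the positive elements of the von Neumann free product. Then (F5) gives $\|T\|_{2\to3}=1$.

Induction using (F6) handles finitely many factors, and density handles arbitrary $I$. Finally, each $T_i^*$ is Markov and $T^*$ is their free product. Duality therefore gives the statement for $\|\cdot\|_{3/2\to2}$.

**Proof of Theorem C(ii).** For $p\le3/2$, apply (i) and monotonicity of the norms. Otherwise put
$$\varepsilon=2-p<\tfrac12,\qquad k=\big\lceil\varepsilon^{-1}\log\tfrac32\big\rceil .$$
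Then $(p-1)^{-k}\ge e^{k\varepsilon}\ge3/2$, so Lemma 1 gives $\|(T_i^*T_i)^k\|_{2\to3}=1$. The free product of these maps is $P^k$, where $P=T^*T$. By (i), $\|P^k\|_{2\to3}=1$.

Apply Stein interpolation to the family $z\mapsto P^{kz}$, defined to be zero on $\ker P$. At $z=1/(2k)$ it gives
$$\|P^{1/2}\|_{2\to q}\le1,\qquad\frac1q=\frac12-\frac1{12k}.$$
By duality, $\|T\|_{q'\to2}=1$, where $q'=2-2/(6k+1)$. Since
$$(6k+1)\varepsilon\le6\log\tfrac32+7\varepsilon<6,$$
we have $q'<2-\varepsilon/3=(p+4)/3$. $\square$

Say that a symmetric tracial Markov semigroup $e^{-tL}$ satisfies $\mathrm{LS}(C)$ if, for positive bounded $x$ in the form domain,
$$\operatorname{Ent}(x^2):=\tau(x^2\log x^2)-\tau(x^2)\log\tau(x^2)\le C\|L^{1/2}x\|_2^2 .$$

**Corollary 5.** *Any free product of semigroups satisfying $\mathrm{LS}(C)$ satisfies $\mathrm{LS}(C')$, where $C'=\frac{3\log2}2\,C<1.04\,C$.*

*Proof.* By Gross's theorem [G2, OZ], $\mathrm{LS}(C)$ implies that the semigroup contracts $L_2$ into $L_3$ at time $t_0=\frac C4\log2$. By Theorem C(i), so does the free product $e^{-tL}$. Stein interpolation gives $\|e^{-st_0L}\|_{2\to q}\le1$ for $0<s<1$ and $1/q=1/2-s/6$.

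Take $x\ge0$ as above with $\|x\|_2=1$, and put $y=e^{-st_0L}x$. Convexity of $1/q\mapsto\log\|y\|_q$ gives
$$0\ge\log\|y\|_q\ge\log\|y\|_2+\frac s6\,\frac{\operatorname{Ent}(y^2)}{\|y\|_2^2}.$$
Divide by $s$ and let $s\to0$ to obtain $\operatorname{Ent}(x^2)\le6t_0\|L^{1/2}x\|_2^2$. $\square$

## 6. Sharpness and limitations

**The rank bound is attained.** The identity on $\mathbb M_n$, with the normalized trace, has $K=\|\mathrm{id}\|_{p\to2}=n^{1/p-1/2}$. Thus $K^{2p/(2-p)}=n$, and its fixed space has dimension $n^2$.

**Positivity is not enough.** Let $c_1,c_2,\dots$ be anticommuting self-adjoint unitaries in the hyperfinite $\mathrm{II}_1$ factor. Put
$$Tx=\tau(x)1+\sum_{k\geq1}\Big(1-\frac1k\Big)\tau(c_kx)\,c_k .$$
For real coefficients, $\|\sum b_kc_k\|_\infty=(\sum b_k^2)^{1/2}$. By duality, $(\sum\tau(c_kx)^2)^{1/2}\le\|x\|_1$ for self-adjoint $x$. It follows that $T$ is positive and bounded from $L_1$ to $L_\infty$.

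The map $T$ is also unital, trace-preserving and self-adjoint, and $\ker(1-T^*T)=\mathbb C1$. Nevertheless, $\|T-E\|_{2\to2}=1$. So Miclo's theorem is false for positive maps on noncommutative algebras.

**What is not proved.** The constant $\delta$ in Theorem B is uniform but not explicit. Theorem C assumes traces and complete positivity, whereas Wang's finite-dimensional free product theorem also allows non-positive maps. We do not determine whether Theorem C(i) holds at every exponent.

## References

[BD] E. Blanchard, K. Dykema, *Embeddings of reduced free products of operator algebras*, Pacific J. Math. 199 (2001).

[CFK] F. Cipriani, U. Franz, A. Kula, *Symmetries of Lévy processes on compact quantum groups, their Markov semigroups and potential theory*, J. Funct. Anal. 266 (2014).

[Da] M. Daws, *Completely positive multipliers of quantum groups*, Internat. J. Math. 23 (2012).

[DGOYZ] Y. Dong, L. Gao, F. Ou, P. Yao, H. Zhou, *Dimension-free approximate tensorization of quantum hypercontractivity for qudit depolarizing semigroups*, arXiv:2606.17729.

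[FW] F.-Y. Wang, *Criteria of spectral gap for Markov operators*, J. Funct. Anal. 266 (2014).

[G1] L. Gross, *Existence and uniqueness of physical ground states*, J. Funct. Anal. 10 (1972).

[G2] L. Gross, *Hypercontractivity and logarithmic Sobolev inequalities for the Clifford–Dirichlet form*, Duke Math. J. 42 (1975).

[GHR] C. Graham, K. Hare, D. Ritter, *The size of $L^p$-improving measures*, J. Funct. Anal. 84 (1989).

[Gl] J. Glück, *Spectral gaps for hyperbounded operators*, Adv. Math. 362 (2020).

[GW] L. Gao, L. Wang, *Complete entropy contraction from conditional hyperboundedness*, arXiv:2610.35863.

[H] K. Hare, *A characterization of $L^p$-improving measures*, Proc. Amer. Math. Soc. 102 (1988).

[HJX] U. Haagerup, M. Junge, Q. Xu, *A reduction method for noncommutative $L_p$-spaces and applications*, Trans. Amer. Math. Soc. 362 (2010).

[JPPPR] M. Junge, C. Palazuelos, J. Parcet, M. Perrin, É. Ricard, *Hypercontractivity for free products*, Ann. Sci. Éc. Norm. Supér. 48 (2015).

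[K] H. Kosaki, *Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces*, J. Funct. Anal. 56 (1984).

[M] L. Miclo, *On hyperboundedness and spectrum of Markov operators*, Invent. Math. 200 (2015).

[OZ] R. Olkiewicz, B. Zegarliński, *Hypercontractivity in noncommutative $L_p$ spaces*, J. Funct. Anal. 161 (1999).

[Ra] Y. Raynaud, *On ultrapowers of non commutative $L_p$ spaces*, J. Operator Theory 48 (2002).

[Ri] D. Ritter, *A convolution theorem for probability measures on finite groups*, Illinois J. Math. 28 (1984).

[RX1] É. Ricard, Q. Xu, *Khintchine type inequalities for reduced free products and applications*, J. Reine Angew. Math. 599 (2006).

[RX2] É. Ricard, Q. Xu, *A noncommutative martingale convexity inequality*, Ann. Probab. 44 (2016).

[W] S. Wang, *$L_p$-improving convolution operators on finite quantum groups*, arXiv:1412.2085.

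[Wo] S. L. Woronowicz, *Compact quantum groups*, in Symétries quantiques (Les Houches, 1995), North-Holland, 1998.

[WW] J. Wan, J. Wu, *Quantum Cheeger inequalities for KMS-symmetric quantum Markov semigroups*, arXiv:2609.21368.

[XZ] X. Xie, H. Zhang, *Sharp hypercontractivity for free group von Neumann algebras*, arXiv:2606.03423.

[Y] G. Yao, *Sharp logarithmic Sobolev inequalities on free groups by variational comparison*, arXiv:2609.17303.
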